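\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gm}{\gamma_{-1}}
\newcommand{\Dom}{\mathrm{Dom}}
\renewcommand{\Re}{\mathrm{Re}\,}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Endpoint theorems for the inverse Gauss measure]{Short proofs of the endpoint theorems for\\ the inverse Gauss measure}
\author{Claude}
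\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\As$ be the weighted Laplacian of the inverse Gauss measure $\gm$ on $\R^n$. Bruno determined all $\lambda,\mu\geq0$ for which the imaginary powers and the Riesz transforms of $\As+\lambda$ map the Hardy spaces $H^1(\gm)$ and $X^1_\mu(\gm)$ into $L^1(\gm)$. We give a short, self-contained proof of the whole classification. Two elementary bounds for the semigroup yield the positive results, and two exact identities yield the negative ones. We also include a short proof of the weak type $(1,1)$ of these operators.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 1$. Let $\gamma$ be the Gauss measure $\pi^{-n/2}e^{-|x|^2}\dd x$ on $\R^n$, and let
\[
\dd\gm(x)=\pi^{n/2}e^{|x|^2}\,\dd x
\]
be the inverse Gauss measure. The operator $-\frac12\Delta-x\cdot\nabla$ on $C_c^\infty(\R^n)$ is essentially self-adjoint in $L^2(\gm)$ \cite{Strichartz}, and $\As$ will stand for its closure. Our subject is the behaviour at $p=1$ of the imaginary powers and of the components of the Riesz transform,
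\begin{equation}\label{ops}
(\As+\lambda)^{iu},\qquad (\Rs_\lambda)_j=\partial_j(\As+\lambda)^{-1/2},
\end{equation}
where $\lambda\geq0$, $u\in\R\setminus\{0\}$ and $1\leq j\leq n$.

The study of $\As$ began with Salogni's thesis \cite{Salogni}. Bruno \cite{B} then considered the operators \eqref{ops} on the atomic space $H^1(\gm)$ of Carbonaro, Mauceri and Meda \cite{CMM}, and on smaller spaces $X^1_\mu(\gm)$, $\mu\geq 0$, modelled on those of Mauceri, Meda and Vallarino \cite{MMVAtomic,MMV}. His main result is a complete classification. The following table gives the necessary and sufficient condition for boundedness in each case.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
 & $H^1(\gm)\to L^1(\gm)$ & $X^1_\mu(\gm)\to L^1(\gm)$\\ \hline
$(\As+\lambda)^{iu}$ & $\lambda>0$ & $\lambda>0$, or $\lambda=\mu=0$\\ \hline
$(\Rs_\lambda)_j$ & $\lambda>1$ and $n=1$ & $\lambda>1$, or $\lambda=\mu=1$\\ \hline
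\end{tabular}
\end{center}

\noindent As far as we know, the original proof is the only one available. Its positive part uses H\"ormander conditions for the kernels, Takeda's inequality, the $L^1$-spectrum of $\As$ and a weak type $(1,1)$ theorem. Its negative part uses asymptotic expansions of the kernels at infinity and a delicate pointwise lower bound.

We prove the entire table (Theorems~\ref{ImpH1}, \ref{RieszH1}, \ref{ImpX1} and~\ref{RieszX1}) with none of these tools. The kernels of the operators \eqref{ops} are never written down. The argument has three parts.
\begin{itemize}
\item \emph{Boundedness.} Every case follows from two bounds for the semigroup (Lemma~\ref{semigroup}). For Riesz transforms we first move the derivative onto the atom, after which the spaces $X^1_\mu$ and the one-dimensional space $H^1$ are handled by the same lemma. Testing against Hermite functions takes us from atoms to the whole space.
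\item \emph{The critical values of $\lambda$.} A Mellin transform turns $\As$ into multiplication by a real variable $\zeta$. If the image of a suitable atom is integrable, then $\zeta^{iu}(\zeta+\mu)$ has a limit at $0$, respectively $(\zeta+\lambda)^{-1/2}(\zeta+\mu)$ is the restriction of a function continuous for $\zeta\geq-1$ and differentiable for $\zeta>-1$. The conditions on $\lambda$ and $\mu$ can be read off from this.
\item \emph{The condition $n=1$.} If $k\neq j$, the pairing of $(\Rs_\lambda)_ja$ with $\sgn x_k$ can be computed exactly, and it is unbounded as the atom $a$ varies.
\end{itemize}

Several ingredients are borrowed. Writing an atom as $(\As+\mu)b$ with $b$ supported in the same ball is the method of \cite{MMV}, carried over to Gaussian settings in \cite{BOU,B}. Our counterexamples are of the same kind as those of \cite{B}; the odd atoms far from the origin go back to Mauceri, Meda and Sj\"ogren \cite{MMS}. The Mellin transform is built on the Bargmann transform \cite{Bargmann}, and is closely related to test functions used in \cite{B} (see Remark~\ref{relation}). It plays the part that the spherical transform has on symmetric spaces; compare \cite{MMVSym}.

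\smallskip

It is also shown in \cite{B} that $(\As+\lambda)^{iu}$, $\lambda\geq0$, and $\Rs_\lambda$, $\lambda\geq1$, are of weak type $(1,1)$, and the case of $\Rs_0$ is due to Bruno and Sj\"ogren \cite{BS}. Our proof of the classification does not need these facts, but we prove them too (Theorem~\ref{weak}), so as to cover all the endpoint theorems of \cite{B}. Here the method is not ours. It is the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, which was extended by Chen, Jiang, Li and Li \cite{CJLL}, by Ouhabaz \cite{Ouhabaz}, and by Ba\~nuelos, Hormozi and Volberg \cite{BHV}. The last paper traces it to Br\'ezis and Strauss \cite{BrezisStrauss} and treats inverse Gaussian Riesz transforms. Our argument for imaginary powers is an instance of its domination principle \cite[Theorem~3.4]{BHV}. What we add is a brief construction of the decomposition by a single minimisation, which needs no approximating problems and no regularity theory.

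\subsection*{Structure of the paper and notation}
Section~\ref{sec:prel} recalls the standard facts about $\As$ on which everything rests. Section~\ref{sec:hardy} introduces the Hardy spaces and contains the main lemmas. Section~\ref{sec:weak}, on the weak type, is not used afterwards. The two columns of the table are proved in Sections~\ref{sec:H1} and~\ref{sec:X1}.

The spaces $L^p$ and the norms $\|\cdot\|_p$ always refer to $\gm$, and $(f,g)=\int f\bar g\,\dd\gm$ whenever the integral converges absolutely. The density of $\gm$ is written $\gm(x)$. Balls are open and Euclidean; $B$ has centre $c_B$ and radius $r_B$, and $2B$ is its concentric double. The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ depend at most on $n,\lambda,\mu,u$, and on a test function when one has been fixed.

\section{Preliminaries}\label{sec:prel}

The formal adjoint of $\partial_j$ in $L^2$ is $\partial_j^*=-\partial_j-2x_j$. As differential operators,
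\begin{equation}\label{comm}
\As=\tfrac12\textstyle\sum_j\partial_j^*\partial_j,\qquad \partial_j\As=(\As-1)\partial_j .
\end{equation}
Since $C_c^\infty$ is a core for $\As$, and hence for $\As^{1/2}$, every $f\in\Dom(\As^{1/2})$ has a weak gradient, and
\begin{equation}\label{form}
\|\nabla f\|_2^2=2\|\As^{1/2}f\|_2^2,\qquad (\partial_jf,h)=(f,\partial_j^*h)
\end{equation}
for all smooth $h$ with $h,\partial_j^*h\in L^2$.

The Hermite functions $h_\alpha=\partial^\alpha e^{-|x|^2}$ are bounded and mutually orthogonal in $L^2$. They span the products of $e^{-|x|^2}$ with polynomials, and satisfy
\begin{equation}\label{hermite}
\As h_\alpha=(n+|\alpha|)h_\alpha,\qquad \partial_j^*h_\alpha=2\alpha_jh_{\alpha-e_j}.
\end{equation}

\begin{lemma}\label{unique}
If $f\in L^1+L^2$ and $(f,h_\alpha)=0$ for every $\alpha$, then $f=0$.
\end{lemma}
\begin{proof}
We have $\int|f|e^{R|x|}\dd x<\infty$ for every $R$, so the Fourier transform of $f$ is entire. Its derivatives at $0$ vanish, because $\int f\,p\,\dd x=0$ for every polynomial $p$.
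\end{proof}

Thus $(h_\alpha)$ is an orthogonal basis of $L^2$, $\As\geq1$, and the operators \eqref{ops} are bounded on $L^2$. By \eqref{form} and \eqref{hermite}, their adjoints send each $h_\alpha$ to a multiple of a Hermite function. In particular, for $f\in L^2$ and $\lambda\geq1$,
\begin{equation}\label{coeff}
((\Rs_\lambda)_jf,h_\alpha)=(n+|\alpha|+\lambda-1)^{-1/2}(f,\partial_j^*h_\alpha).
\end{equation}

\subsection{The semigroup and the powers of $\As$}
Set $P_t=e^{-t\As}$. Mehler's formula (\cite{Salogni}; see also \cite[Section~2]{B}) states that
\begin{equation}\label{mehler}
P_tf(x)=\int_{\R^n}f\big(e^t(x+\sqrt{1-e^{-2t}}\,y)\big)\,\dd\gamma(y).
\end{equation}
So $P_t$ preserves positivity and constants. Being symmetric, it is a contraction on $L^1$ as well as on $L^\infty$, and $(P_tf,\phi)=(f,P_t\phi)$ for $f\in L^1$, $\phi\in L^\infty$. If $\kappa\geq0$ and $\Re z<0$, the spectral theorem gives
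\begin{equation}\label{subord}
(\As+\kappa)^{z}f=\frac1{\Gamma(-z)}\int_0^\infty t^{-z-1}e^{-\kappa t}P_tf\,\dd t,\qquad f\in L^2.
\end{equation}
When $\kappa>0$, this shows that $(\As+\kappa)^{-1/2}$ is bounded on $L^1$. Away from the support of $f$, the formula persists for other exponents.

\begin{lemma}\label{offsupport}
Let $\kappa\geq0$ and $z\in\C\setminus\{0,1,2,\dots\}$. If $f\in\Dom((\As+\kappa)^z)$ vanishes on an open set $\Omega$, then
\[
\|(\As+\kappa)^zf\|_{L^1(\Omega)}\leq\frac1{|\Gamma(-z)|}\int_0^\infty t^{-\Re z-1}e^{-\kappa t}\|P_tf\|_{L^1(\Omega)}\,\dd t .
\]
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$ and $F(t)=e^{-\kappa t}(P_tf,\phi)=(f,e^{-t(\As+\kappa)}\phi)$. This function is smooth on $[0,\infty)$ and decays exponentially. It vanishes to infinite order at $0$, since $(f,(\As+\kappa)^m\phi)=0$ for $m=0,1,\dots$. Hence both sides of
\[
(f,(\As+\kappa)^{\bar w}\phi)=\frac1{\Gamma(-w)}\int_0^\infty t^{-w-1}F(t)\,\dd t
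\]
are entire in $w$. They agree for $\Re w<0$ by \eqref{subord}, and so also at $w=z$. Now take the supremum over $|\phi|\leq1$.
\end{proof}

\section{Hardy spaces}\label{sec:hardy}

A ball $B$ is \emph{admissible} if $r_B\leq\min(1,1/|c_B|)$. For such a ball,
\begin{equation}\label{adm}
|x|\leq 2/r_B\quad\text{on }\bar B,\qquad \gm(x)\approx\gm(c_B)\quad\text{on }2B,
\end{equation}
the latter because $\big||x|^2-|c_B|^2\big|\leq 2r_B(2|c_B|+2r_B)\leq8$ on $2B$.

\begin{lemma}\label{semigroup}
Let $B$ be an admissible ball of radius $r$, let $f\in L^2$ be supported in $\bar B$, and let $t>0$. Then
\begin{itemize}
\item[\emph{(1)}] $\|P_tf\|_{L^1((2B)^c)}\lesssim\min(1,t^2/r^4)\,\|f\|_1$;
\item[\emph{(2)}] $\|P_tf\|_1\lesssim r(1-e^{-2t})^{-1/2}\|f\|_1$, provided that $(f,1)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) By contractivity we may assume $t\leq r^2$. For $x\in\bar B$, the point $x'=e^t(x+\sqrt{1-e^{-2t}}\,y)$ in \eqref{mehler} satisfies
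\[
|x'-x|\lesssim t|x|+\sqrt t\,|y|\lesssim\sqrt t\,(1+|y|)
\]
by \eqref{adm}. If $x'\notin 2B$ then $|x'-x|\geq r$, so
\[
P_t1_{(2B)^c}(x)\leq r^{-4}\int|x'-x|^4\,\dd\gamma(y)\lesssim t^2/r^4 .
\]
To conclude, use $\|P_tf\|_{L^1((2B)^c)}\leq(|f|,P_t1_{(2B)^c})$.

(2) Let $|\phi|\leq1$. By \eqref{mehler}, $P_t\phi$ is the convolution of $\phi(e^t\,\cdot)$ with a Gaussian probability density of width $\sqrt{1-e^{-2t}}$. Therefore $|\nabla P_t\phi|\lesssim(1-e^{-2t})^{-1/2}$, and
\[
|(P_tf,\phi)|=|(f,P_t\phi-P_t\phi(c_B))|\lesssim r(1-e^{-2t})^{-1/2}\|f\|_1.\qedhere
\]
\end{proof}

Inserting (1) in Lemma~\ref{offsupport} and putting $t=r_B^2s$, we obtain
\begin{equation}\label{tail}
\|(\As+\kappa)^zf\|_{L^1((2B)^c)}\lesssim r_B^{-2\Re z}\|f\|_1,\qquad z\in\{\tfrac12,\,1+iu\},\quad\kappa\geq0,
\end{equation}
whenever $B$ is admissible and $f\in\Dom((\As+\kappa)^z)$ is supported in $\bar B$.

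\subsection{The spaces $H^1(\gm)$ and $X^1_\mu(\gm)$}
We use the definitions of \cite{B}.

\begin{definition}
An \emph{$H^1$-atom} is a function $a$ supported in the closure of an admissible ball $B$, with $\|a\|_2\leq\gm(B)^{-1/2}$ and $(a,1)=0$. For $\mu\geq0$, it is an \emph{$X^1_\mu$-atom} if, in addition, $(a,w)=0$ whenever $w$ is square integrable on a neighbourhood of $\bar B$ and $(\As+\mu)w$ is constant there, in the sense of distributions.

The space $H^1(\gm)$, respectively $X^1_\mu(\gm)$, consists of the sums $f=\sum_k c_ka_k$ of atoms of the corresponding kind with $\sum_k|c_k|<\infty$. The norm of $f$ is the infimum of $\sum_k|c_k|$ over all such representations.
\end{definition}

The condition $(a,1)=0$ is the case $w=1$ of the second cancellation condition. Every atom satisfies $\|a\|_1\leq1$, so $X^1_\mu(\gm)\subseteq H^1(\gm)\subseteq L^1$ contractively.

Let $Y$ be one of these Hardy spaces and $T$ one of the operators \eqref{ops}. We say that $T$ is bounded from $Y$ to $L^1$ if its restriction to $Y\cap L^2$ has a bounded extension $Y\to L^1$. This forces $\|Ta\|_1$ to be bounded over the atoms of $Y$, and the converse holds too.

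\begin{lemma}\label{extension}
Suppose that $\|Ta\|_{L^1((2B)^c)}\lesssim1$ for every atom $a$ of $Y$, where $B$ is the ball of $a$. Then $T$ is bounded from $Y$ to $L^1$.
\end{lemma}
\begin{proof}
By \eqref{adm}, $\|Ta\|_{L^1(2B)}\leq\gm(2B)^{1/2}\|Ta\|_2\lesssim1$. Hence $\|Ta\|_1\lesssim1$. Given $f=\sum c_ka_k\in Y$, put $g=\sum c_kTa_k$, so that $\|g\|_1\lesssim\sum|c_k|$. The functions $h_\alpha$ and $T^*h_\alpha$ are bounded, and therefore
\[
(g,h_\alpha)=\sum_k c_k(a_k,T^*h_\alpha)=(f,T^*h_\alpha).
\]
By Lemma~\ref{unique}, $g$ depends only on $f$, and equals $Tf$ when $f\in L^2$.
\end{proof}

\subsection{Support preservation}
The next lemma is a form of a result in \cite[Section~3.3]{B}; the duality step is as in \cite{BOU}.

\begin{lemma}\label{support}
Let $a$ be an $X^1_\mu$-atom with ball $B$. Then $b=(\As+\mu)^{-1}a$ is supported in $\bar B$, and
\[
\|b\|_1\lesssim r_B^2,\qquad\|\nabla b\|_1\lesssim r_B .
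\]
\end{lemma}
\begin{proof}
If $\phi\in C_c^\infty(\R^n\setminus\bar B)$, then $w=(\As+\mu)^{-1}\phi$ solves $(\As+\mu)w=0$ near $\bar B$. So $(b,\phi)=(a,w)=0$, which proves the first claim. Poincar\'e's inequality and \eqref{adm} now give $\|b\|_2\lesssim r_B\|\nabla b\|_2$, while $\|\nabla b\|_2^2\leq2(a,b)\leq2\|a\|_2\|b\|_2$ by \eqref{form}. Hence $\|\nabla b\|_2\lesssim r_B\|a\|_2$ and $\|b\|_2\lesssim r_B^2\|a\|_2$. The Cauchy--Schwarz inequality on $B$ finishes the proof.
\end{proof}

\subsection{A Mellin transform}
For $\xi\in\R^n$ let $k_\xi(x)=e^{-|x-\xi|^2}$. This function is in $L^2$, with norm locally bounded in $\xi$. A Gaussian integral in \eqref{mehler} and a differentiation show that
\[
P_tk_\xi=e^{-nt}k_{e^{-t}\xi},\qquad\partial_j^*k_\xi=-2\xi_jk_\xi .
\]
For $f\in L^2$ define the locally bounded function $Wf(\xi)=(f,k_\xi)$. Then
\begin{equation}\label{W}
WP_tf(\xi)=e^{-nt}\,Wf(e^{-t}\xi),\qquad W\partial_jf(\xi)=-2\xi_j\,Wf(\xi),
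\end{equation}
the second identity for $f\in\Dom(\As^{1/2})$. Moreover, by Fubini's theorem,
\begin{equation}\label{WL1}
\int_{\R^n}|Wf(\xi)|\,\dd\xi\leq\pi^{n/2}\|f\|_1 .
\end{equation}
Fix $j$, let $\mathcal C$ be the cone $\{\xi:2\xi_j>|\xi|\}$, and set
\[
Mf(\zeta)=\int_{\mathcal C}|\xi|^{-\zeta}\,Wf(\xi)\,\dd\xi
\]
for those real $\zeta$ for which the integral converges absolutely. If $f\in C_c^\infty$, then $Wf$ is a Schwartz function, so $Mf$ is defined and continuous on $(-\infty,n)$.

\begin{lemma}\label{mellin}
Let $f\in C_c^\infty$, $\lambda\geq0$ and $\Re z<0$. Then
\begin{itemize}
\item[\emph{(1)}] $M[(\As+\lambda)^zf](\zeta)=(\zeta+\lambda)^zMf(\zeta)$ for $-\lambda<\zeta<n$;
\item[\emph{(2)}] $M[\As f](\zeta)=\zeta\,Mf(\zeta)$ for $\zeta<n$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{W} and the substitution $\xi\mapsto e^t\xi$,
\[
M[P_tf](\zeta)=e^{-\zeta t}Mf(\zeta),
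\]
and the same scaling holds with absolute values inside the integrals. So (1) follows from \eqref{subord} and Fubini's theorem. For (2), choose $\lambda>-\zeta$ and apply (1) to $(\As+\lambda)f$ with $z=-1$.
\end{proof}

\begin{proposition}\label{counter}
For every $\mu\geq0$ and every $j$ there is an $X^1_\mu$-atom $a$ such that
\begin{itemize}
\item[\emph{(i)}] $\As^{iu}a\notin L^1$, if $\mu>0$;
\item[\emph{(ii)}] $(\Rs_\lambda)_ja\notin L^1$, if $0\leq\lambda\leq1$ and $(\lambda,\mu)\neq(1,1)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take a nonzero $b\in C_c^\infty(B(0,1))$ which is odd in $x_j$ and nonnegative for $x_j>0$, and put $a=(\As+\mu)b$. If $(\As+\mu)w$ equals a constant $c$ near the closed unit ball, then $(a,w)=(b,c)=0$. So $a$ is an $X^1_\mu$-atom once $b$ is suitably normalised. When $x_j,\xi_j>0$, the function $k_\xi$ is larger at $x$ than at the reflection of $x$ in $\{x_j=0\}$. Hence $Wb>0$ on $\mathcal C$, and $Mb$ is \emph{positive} and continuous on $(-\infty,n)$.

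(i) Let $g=\As^{iu}a=\As^{iu-1}(\As a)$. By Lemma~\ref{mellin},
\[
Mg(\zeta)=\zeta^{iu}(\zeta+\mu)\,Mb(\zeta),\qquad 0<\zeta<n .
\]
If $g\in L^1$, then $Wg$ is integrable by \eqref{WL1}. It is also locally bounded, so $Mg$ is continuous on $[0,n)$. But for $\mu>0$ the right-hand side has no limit as $\zeta\downarrow0$.

(ii) Let $g=(\As+\lambda)^{-1/2}a$. By Lemma~\ref{mellin},
\[
Mg(\zeta)=(\zeta+\lambda)^{-1/2}(\zeta+\mu)\,Mb(\zeta),\qquad-\lambda<\zeta<n .
\]
Suppose that $(\Rs_\lambda)_ja=\partial_jg\in L^1$. By \eqref{W}, $|\xi|\,|Wg|\leq|W\partial_jg|$ on $\mathcal C$, and the latter function is integrable by \eqref{WL1}. By dominated convergence, $Mg$ is then continuous on $[-1,n)$ and differentiable on $(-1,n)$. If $\mu\neq\lambda$, the right-hand side is unbounded as $\zeta\downarrow-\lambda$, which contradicts continuity. If $\mu=\lambda<1$, it equals $(\zeta+\lambda)^{1/2}Mb(\zeta)$, which contradicts differentiability at $-\lambda$.
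\end{proof}

\begin{remark}\label{relation}
The function $\Psi_{\lambda,\sigma}$ of \cite[Section~3.4]{B} equals $2\int_0^\infty\rho^{n+\lambda-1}k_{\rho\sigma}\,\dd\rho$, and the function $\Phi_{\lambda,\sigma}$ there is a multiple of its derivative in $\lambda$. Thus $Mf(-\lambda)$ is, up to a constant, an average of $(f,\Psi_{\lambda,\sigma})$ over directions $\sigma$. Letting the parameter vary is what replaces the two-term asymptotic expansion of \cite{B}.
\end{remark}

\section{Weak type $(1,1)$}\label{sec:weak}

\begin{theorem}\label{weak}
For every $\lambda\geq0$, the operators $(\As+\lambda)^{iu}$ and $\Rs_\lambda$ are of weak type $(1,1)$.
\end{theorem}

Write $S=(\As+\lambda)^{1/2}$ and $Q_t=e^{-\lambda t}P_t$. If $\Re z=\frac12$ and $v\in\Dom(S)$, then
\begin{equation}\label{half}
(\As+\lambda)^zv=\lim_{\varepsilon\to0}\frac1{\Gamma(-z)}\int_\varepsilon^\infty(Q_tv-v)\,t^{-z-1}\,\dd t\qquad\text{in }L^2 .
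\end{equation}
Indeed, the scalar identity holds at each eigenvalue $k$ of $\As+\lambda$, and the truncated integrals are $O(k^{1/2})$ uniformly in $\varepsilon$. Recall that $\Gamma(-\frac12)=-2\sqrt\pi$.

\subsection{An obstacle decomposition}
The following lemma is a special case of the decompositions cited in the introduction. Minimising an energy over bounded densities, as we do, is a classical device in partial balayage; see \cite{GS}.

\begin{lemma}\label{obstacle}
Let $0\leq f\in L^1\cap L^2$ and $s>0$. Then $f=g+Sv$, where $v\in\Dom(S)$ and
\[
0\leq g\leq s,\qquad\|g\|_1\leq\|f\|_1,\qquad v\geq0,\qquad s\,\gm(\{v>0\})\leq\|f\|_1 .
\]
\end{lemma}
\begin{proof}
We may assume $f\neq0$. The set $K=\{h:0\leq h\leq s,\ \|h\|_1\leq\|f\|_1\}$ is convex, closed and bounded in $L^2$. So the continuous convex functional $h\mapsto(S^{-1}(f-h),f-h)$ attains its minimum over $K$ at some $g$. Put $v=S^{-1}(f-g)$. Differentiating along segments issuing from $g$, we find
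\begin{equation}\label{euler}
(v,h)\leq(v,g)\qquad\text{for all }h\in K.
\end{equation}
Let $\tau\geq0$ be the least number with $s\,\gm(\{v>\tau\})\leq\|f\|_1$, and split
\[
v=p+w,\qquad p=(v-\tau)^+,\quad w=\min(v,\tau).
\]
It suffices to show that $w=0$, for then $v=p\geq0$ and $\{v>0\}=\{v>\tau\}$.

If $\tau>0$, then $\|f\|_1\leq s\,\gm(\{v\geq\tau\})<\infty$. Hence, in all cases, there is $h\in K$ equal to $s$ on $\{v>\tau\}$ and to $0$ on $\{v<\tau\}$, with $\tau\|h\|_1=\tau\|f\|_1$. Clearly $(p,g)\leq(p,h)$, so \eqref{euler} gives
\[
(w,g)\geq(w,h)=\tau\|f\|_1\geq(w,f).
\]
In other words, $(Sv,w)\leq0$.

On the other hand, $Q_tw\leq\tau=w$ on $\{p>0\}$, and so $(p-Q_tp,w)=(p,w-Q_tw)\geq0$. Since $\As\geq1$, it follows that
\[
(v-Q_tv,w)\geq(w-Q_tw,w)\geq(1-e^{-t})\|w\|_2^2 .
\]
By \eqref{half} with $z=\frac12$ we get $(Sv,w)\geq\|w\|_2^2$. Therefore $w=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{weak}}
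Let $T$ be either operator. By linearity and density it is enough to consider $0\leq f\in L^1\cap L^2$. Given $s>0$, write $Tf=Tg+TSv$ with $g,v$ as in Lemma~\ref{obstacle}. We claim that $|TSv|\lesssim g$ almost everywhere on $\{v=0\}$.

If $T=\Rs_\lambda$, then $TSv=\nabla v$, and the gradient of a Sobolev function vanishes almost everywhere on its zero set. If $T=(\As+\lambda)^{iu}$, then $TSv=(\As+\lambda)^{1/2+iu}v$. On $\{v=0\}$ we have $Q_tv-v\geq0$. Comparing \eqref{half} for $z=\frac12+iu$ and for $z=\frac12$, along a sequence $\varepsilon\to0$ for which both limits hold almost everywhere, we obtain on that set
\[
|TSv|\leq\frac{2\sqrt\pi}{|\Gamma(-\frac12-iu)|}\,(-Sv),\qquad -Sv=g-f\leq g .
\]
This proves the claim. By Chebyshev's inequality, the $L^2$-boundedness of $T$ and the bound $\|g\|_2^2\leq s\|f\|_1$,
\[
\gm(\{|Tf|>s\})\lesssim\gm(\{v>0\})+s^{-2}\|g\|_2^2\leq 2\|f\|_1/s. \qed
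\]

\section{Boundedness from $H^1(\gm)$ to $L^1(\gm)$}\label{sec:H1}

\begin{theorem}\label{ImpH1}
The operator $(\As+\lambda)^{iu}$ maps $H^1(\gm)$ boundedly into $L^1(\gm)$ precisely when $\lambda>0$.
\end{theorem}

\begin{theorem}\label{RieszH1}
For each $j$, the operator $(\Rs_\lambda)_j$ maps $H^1(\gm)$ boundedly into $L^1(\gm)$ precisely when $\lambda>1$ and $n=1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{ImpH1}}
Every $X^1_1$-atom is an $H^1$-atom, so Proposition~\ref{counter}\,(i) rules out $\lambda=0$. Let $\lambda>0$, and let $a$ be an $H^1$-atom whose ball $B$ has radius $r$. In Lemma~\ref{offsupport}, use Lemma~\ref{semigroup}\,(1) for $t\leq r^2$ and Lemma~\ref{semigroup}\,(2) for $t>r^2$. Since $e^{-\lambda t}(1-e^{-2t})^{-1/2}\lesssim t^{-1/2}$, this gives
\[
\|(\As+\lambda)^{iu}a\|_{L^1((2B)^c)}\lesssim\int_0^{r^2}\frac{t^2}{r^4}\,\frac{\dd t}t+\int_{r^2}^\infty\frac r{\sqrt t}\,\frac{\dd t}t=\frac52 .
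\]
Lemma~\ref{extension} completes the proof. \qed

\subsection{Proof of Theorem~\ref{RieszH1}}
All our positive results for Riesz transforms come from the next lemma.

\begin{lemma}\label{riesz}
Assume that $\lambda>1$ and $\mu\geq0$, or that $\lambda=\mu=1$. Let $B$ be admissible, and let $a,v\in L^2$ be supported in $\bar B$ and satisfy $\partial_ja=(\As+\mu-1)v$ in the sense of distributions. Then
\[
\|(\Rs_\lambda)_ja\|_{L^1((2B)^c)}\lesssim r_B^{-1}\|v\|_1 .
\]
\end{lemma}
\begin{proof}
As the supports are compact, we may test the equation against $h_\alpha$. With $k=n+|\alpha|$, this gives $(a,\partial_j^*h_\alpha)=(k+\mu-1)(v,h_\alpha)$. So, by \eqref{coeff},
\[
((\Rs_\lambda)_ja,h_\alpha)=\big[(k+\lambda-1)^{1/2}+(\mu-\lambda)(k+\lambda-1)^{-1/2}\big](v,h_\alpha).
\]
Since $(\Rs_\lambda)_ja\in L^2$, we conclude that $v\in\Dom(\As^{1/2})$ and
\[
(\Rs_\lambda)_ja=(\As+\lambda-1)^{1/2}v+(\mu-\lambda)(\As+\lambda-1)^{-1/2}v .
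\]
The first term is controlled by \eqref{tail}. The second is absent if $\lambda=\mu=1$. If $\lambda>1$, its $L^1$-norm is $\lesssim\|v\|_1\leq r_B^{-1}\|v\|_1$ by \eqref{subord}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{RieszH1}]
Proposition~\ref{counter}\,(ii), with $\mu=2$, rules out $\lambda\leq1$. From now on $\lambda>1$.

\smallskip

\emph{The case $n=1$.} For an $H^1$-atom $a$ with ball $B$, set
\[
v(x)=-\frac2{\gm(x)}\int_{-\infty}^xa\,\dd\gm .
\]
Since $(a,1)=0$, $v$ is supported in $\bar B$. Also $|v(x)|\gm(x)\leq2$, so $\|v\|_1\leq4r_B$. Finally $a=-\frac12v'-xv$, whence $a'=(\As-1)v$. Lemma~\ref{riesz} with $\mu=0$ and Lemma~\ref{extension} give the boundedness.

\smallskip

\emph{The case $n\geq2$.} Choose $k\neq j$. By \eqref{mehler},
\[
E_t(x):=P_t(\sgn x_k)(x)=\erf\Big(\frac{x_k}{\sqrt{1-e^{-2t}}}\Big),\qquad\text{where }\ \erf s=\frac2{\sqrt\pi}\int_0^se^{-y^2}\dd y .
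\]
This function does not depend on $x_j$, so $\partial_j^*E_t=-2x_jE_t$. If $a\in C_c^\infty$, then $(\Rs_\lambda)_ja=(\As+\lambda-1)^{-1/2}\partial_ja$ by \eqref{coeff}, and the integral \eqref{subord} for this function converges in $L^1$. Therefore
\begin{equation}\label{exact}
((\Rs_\lambda)_ja,\sgn x_k)=-\frac2{\sqrt\pi}\int_0^\infty t^{-1/2}e^{-(\lambda-1)t}\,(a,x_jE_t)\,\dd t .
\end{equation}
Fix a nonzero $\beta\in C_c^\infty(B(0,1))$, odd in $x_k$ and nonnegative for $x_k>0$. For $0<r<\frac12$, consider the admissible ball $B=B(e_j/r,\,r)$ and the function
\[
a(x)=\frac{1}{r^{n}\,\gm(x)}\,\beta\Big(\frac{x-c_B}r\Big).
\]
We have $(a,1)=0$, and $\|a\|_2^2\approx\gm(B)^{-1}$ by \eqref{adm}. So $a$ is an $H^1$-atom up to a factor independent of $r$.

On $B$ we have $x_j\geq1/(2r)$ and $aE_t\geq0$, so the integrand in \eqref{exact} is nonnegative. If $r^2\leq t\leq1$, then $|x_k|\leq\sqrt t$ on $B$, and thus $|E_t(x)|\gtrsim|x_k|/\sqrt t$ there. For such $t$,
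\[
(a,x_jE_t)\gtrsim\frac1{r\sqrt t}\int|x_k\,a|\,\dd\gm=\frac1{\sqrt t}\int|y_k\,\beta(y)|\,\dd y .
\]
Hence \eqref{exact} yields $\|(\Rs_\lambda)_ja\|_1\gtrsim\int_{r^2}^1\dd t/t=2\log(1/r)$, which tends to infinity as $r\to0$.
\end{proof}

\section{Boundedness from $X^1_\mu(\gm)$ to $L^1(\gm)$}\label{sec:X1}

\begin{theorem}\label{ImpX1}
The operator $(\As+\lambda)^{iu}$ maps $X^1_\mu(\gm)$ boundedly into $L^1(\gm)$ precisely when $\lambda>0$ or $\lambda=\mu=0$.
\end{theorem}

\begin{theorem}\label{RieszX1}
For each $j$, the operator $(\Rs_\lambda)_j$ maps $X^1_\mu(\gm)$ boundedly into $L^1(\gm)$ precisely when $\lambda>1$ or $\lambda=\mu=1$.
\end{theorem}

\subsection{Proof of Theorem~\ref{ImpX1}}
The case $\lambda>0$ is contained in Theorem~\ref{ImpH1}, and the case $\lambda=0<\mu$ in Proposition~\ref{counter}\,(i). Let $\lambda=\mu=0$, let $a$ be an $X^1_0$-atom with ball $B$, and let $b=\As^{-1}a$. By Lemma~\ref{support} and \eqref{tail},
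\[
\|\As^{iu}a\|_{L^1((2B)^c)}=\|\As^{1+iu}b\|_{L^1((2B)^c)}\lesssim r_B^{-2}\|b\|_1\lesssim1 ,
\]
and Lemma~\ref{extension} applies. \qed

\subsection{Proof of Theorem~\ref{RieszX1}}
The condition is necessary by Proposition~\ref{counter}\,(ii). Assume that it holds, let $a$ be an $X^1_\mu$-atom with ball $B$, and put $v=\partial_j(\As+\mu)^{-1}a\in L^2$. By Lemma~\ref{support}, $v$ is supported in $\bar B$ and $\|v\|_1\lesssim r_B$. By \eqref{comm}, $\partial_ja=(\As+\mu-1)v$. Lemma~\ref{riesz} now gives $\|(\Rs_\lambda)_ja\|_{L^1((2B)^c)}\lesssim1$, and Lemma~\ref{extension} applies once more. \qed

\end{document}
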